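\documentclass[reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Low Aviles Giga energy via the support function]
{A short proof of the characterisation of functions with low Aviles Giga energy on convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\R^2$ be a convex domain of diameter $2$, and let $u\in W^{2,2}(\Omega)$ vanish on $\partial\Omega$ with inward normal derivative $1$. Lorent proved that if the Aviles Giga energy $I_\ep(u)$ is small, then $\Omega$ is close to a unit ball $B_1(x)$ and $\na u$ is close to $-\frac{z-x}{|z-x|}$, with errors of order $I_\ep(u)^{1/512}$.

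We give a short proof of this theorem. It consists of one application of the divergence theorem, used with two kinds of test function, and an elementary inequality for the support function of $\Omega$. The proof gives the exponent $\frac23$, which we show is optimal.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

For a bounded Lipschitz domain $\Omega\subset\R^2$ and $\ep>0$, the Aviles Giga energy is
\[
I_\ep(u)=\frac12\int_\Omega \ep^{-1}\left|1-|\na u|^2\right|^2+\ep\left|\na^2u\right|^2\,dz .
\]
We study it on the class $\Lambda(\Omega)$ of all $u\in W^{2,2}(\Omega)$ whose traces satisfy $u=0$ and $\na u\cdot\eta=1$ on $\partial\Omega$, where $\eta$ is the inward unit normal. It goes back to Aviles and Giga's work on smectic liquid crystals \cite{AG}, and Ortiz and Gioia \cite{OG} used it to model blisters in thin films.

Jin and Kohn \cite{JK} obtained lower bounds for $I_\ep$ from two cubic vector fields in $\na u$ whose divergence is controlled by the energy density. DeSimone, Kohn, M\"uller and Otto \cite{DKMO} introduced an infinite family of such fields, the \emph{entropies}. Compactness of sequences of bounded energy was proved in \cite{DKMO} and by Ambrosio, De Lellis and Mantegazza \cite{ADM}. Jabin, Otto and Perthame \cite{JOP} then classified the states of zero energy. On a smooth, bounded, simply connected domain, the energy can tend to zero with $\ep$ only if the domain is a ball, and the limit is then the distance to the boundary, up to sign.

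Lorent \cite[Theorem 1]{L14} made this quantitative for convex domains. Our purpose is to give a short proof of his theorem, in the following sharp form.

\begin{theorem}
\label{T1}
There is an absolute constant $C$ with the following property. If $\Omega$ is a convex domain of diameter $2$, $\ep>0$ and $u\in\Lambda(\Omega)$, then for some $x\in\Omega$
\[
\left|\Omega\triangle B_1(x)\right|\le C\,I_\ep(u)^{\frac23}
\qquad\text{and}\qquad
\int_\Omega\left|\na u(z)+\frac{z-x}{|z-x|}\right|^2dz\le C\,I_\ep(u)^{\frac23}.
\]
\end{theorem}

No smoothness of $\partial\Omega$ and no smallness of $\ep$ or of the energy is assumed. In \cite{L14} the exponent is $\frac1{512}$, and Theorem \ref{T1} implies those estimates when $I_\ep(u)\le1$. Part (ii) of the next result shows that the exponent $\frac1{512}$ has to be understood for bounded energies.

\begin{proposition}
\label{P1}
Suppose the exponent $\frac23$ in Theorem \ref{T1} is replaced by $\gamma>0$.
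\begin{enumerate}
\item[(i)] If $\gamma>\frac23$, the first estimate fails along a sequence with $I_\ep(u)\to0$.
\item[(ii)] If $\gamma<\frac23$, the second estimate fails along a sequence with $I_\ep(u)\to\infty$.
\end{enumerate}
\end{proposition}

\noindent\textbf{Plan of paper.} Section \ref{sec2} outlines the argument. The complete proof of Theorem \ref{T1} is in Section \ref{sec3}. Section \ref{sec4} contains the examples for Proposition \ref{P1} and is not needed for the theorem.

\subsection{Background}

The only earlier proof of Lorent's theorem that we know of is the one in \cite{L14}. It approximates a discontinuous entropy, extends $u$ beyond $\Omega$, applies an $L^1$ Hodge type decomposition from \cite{ADM}, and integrates along carefully selected lines and cones around a diameter of $\Omega$. In \cite{L12} Lorent gave a simpler argument, by elliptic regularity and ODE methods, for the case where $\Omega$ is a ball and $u$ is a minimiser.

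The closest later work is by Lamy and Marconi \cite{LM}. Using the kinetic formulation and a Lagrangian representation, they bound the squared $L^2(\partial\Omega)$ distance between the normal and a radial field linearly by the energy. They also bound the Hausdorff distance to a circle and the $L^4$ distance to a vortex, with exponents that they do not expect to be sharp. They need neither convexity nor the condition $\na u\cdot\eta=1$. However, their estimates hold in the limit $\ep\to0$, with constants that depend on a curvature bound, and so they do not contain Lorent's theorem. Inequality (\ref{e-bdry}) below is an analogue of their linear bound for convex domains, at fixed $\ep$ and with an absolute constant.

Several of our ingredients are borrowed. On the unit circle, the fields in Lemma \ref{L1} are the entropies of \cite{DKMO}. Evaluating the integral of an entropy's divergence from the boundary data is the method of \cite{JK}, and the field in Lemma \ref{L4} is a combination of the two Jin--Kohn entropies with quadratic weights. Ghiraldin and Lamy \cite{GL} parametrise entropies by bounded functions on the circle in much the same way as we do in Lemma \ref{L3}. The interpolation inequality in Lemma \ref{L2} is elementary and we claim no novelty for it; see \cite{DM} for related inequalities. What we have not found elsewhere is the use of the entropies to estimate the support function by duality, and the weighted identity that then determines $\na u$. These two steps replace all the constructions mentioned above.

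As in \cite{L14}, we deduce Theorem \ref{T1} from a statement in which $\ep$ does not appear. It is \cite[Theorem 2]{L14} with the improved exponent.

\begin{theorem}
\label{T2}
Let $\Omega$ be a convex domain of diameter $2$ with centre of mass $x$. Suppose that $u\in\Lambda(\Omega)$ and $\beta>0$ satisfy
\begin{equation}
\label{e-hyp}
\int_\Omega\left|1-|\na u|^2\right|\left|\na^2u\right|dz\le\beta,
\qquad
\int_\Omega\left|1-|\na u|^2\right|^2dz\le\beta^2 .
\end{equation}
Then, with an absolute constant $C$,
\[
\left|\Omega\triangle B_1(x)\right|+\int_\Omega\left|\na u(z)+\frac{z-x}{|z-x|}\right|^2dz\le C\beta^{\frac23}.
\]
\end{theorem}

\section{Sketch of the proof}
\label{sec2}

Write $e=e(\theta)=(\cos\theta,\sin\theta)$, and let a prime denote $\partial_\theta$, so that $e'=(-\sin\theta,\cos\theta)$ and $e''=-e$. Write $-\na u=re(\theta)$ with $r\geq 0$. On $\partial\Omega$ we have $r=1$, and $e$ is the outward normal.

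For any periodic function $\vp(\theta)$, the field $\vp'e-\vp e'$ is an entropy, so its flux $\int_{\partial\Omega}\vp'\,dH^1$ is $O(\beta)$. This flux depends only on $\Omega$. It equals $\int_0^{2\pi}h\,(\vp'+\vp''')\,d\theta$, where $h$ is the support function. Since $\vp'+\vp'''$ can be any function orthogonal to $1$, $\cos$ and $\sin$, after a translation $h$ is within $C\beta$ of a constant in $L^1$. Convexity turns this into a uniform bound $C\beta^{2/3}$, and into the bound $\int_{\partial\Omega}(z\cdot e')^2\,dH^1\le C\beta$.

To determine $\na u$ we let $\vp$ depend on $z$ as well. The choice $\vp=(z\cdot e)(z\cdot e')$ gives
\[
3\int_\Omega\left(|z|-z\cdot e\right)dz\le2\int_{\partial\Omega}(z\cdot e')^2\,dH^1+C\beta .
\]
The integrand on the left is $\frac12|z|\,|e-\frac z{|z|}|^2$, so $e$ is close to $\frac{z}{|z|}$.

\section{Proof of the theorems}
\label{sec3}

From now on $C$ denotes an absolute constant that may change from line to line, and matrices carry the Euclidean norm. Until the proof of Theorem \ref{T1}, $\Omega$, $u$ and $\beta$ are as in Theorem \ref{T2}. Note that $|\Omega|\le4$.

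Define $r(z)\ge0$ and $\theta(z)\in\R/2\pi\mathbb Z$ by $-\na u=re(\theta)$, taking $\theta=0$ where $\na u=0$. We never differentiate the function $\theta(z)$. Since $u=0$ on $\partial\Omega$, the tangential part of the trace of $\na u$ vanishes. Hence
\begin{equation}
\label{e-trace}
r=1\quad\text{and}\quad e(\theta)=\nu\qquad H^1\text{ a.e. on }\partial\Omega,
\end{equation}
where $\nu=-\eta$ is the outward unit normal. As $|1-r|\le|1-r^2|$, (\ref{e-hyp}) and the Cauchy--Schwarz inequality give
\begin{equation}
\label{e-small}
\int_\Omega|1-r|\left(1+|\na^2u|\right)dz\le3\beta .
\end{equation}

\begin{lemma}
\label{L1}
Let $\vp(z,\theta)$ be smooth and $2\pi$-periodic in $\theta$, and let $M$ bound $\vp$ and its derivatives up to order three on $\overline\Omega\times\R$. Then
\begin{equation}
\label{e-flux}
\left|\int_{\partial\Omega}\vp'\,dH^1-\int_\Omega\left(e\cdot\na_z\vp'-e'\cdot\na_z\vp\right)dz\right|\le CM\beta,
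\end{equation}
where the integrands are evaluated at $(z,\theta(z))$.
\end{lemma}

\begin{proof}
Fix $\chi\in C_c^\infty(0,\infty)$ with $\chi=1$ on $[\frac12,2]$, and let $\lambda=\vp+\vp''$. For $p=re(\theta)\in\R^2$ define
\[
\Phi(z,p)=\chi(r)\left(\vp'e-\vp e'+(1-r)\lambda e'\right).
\]
This map is smooth, and it and its first derivatives are bounded by $CM$ on $\overline\Omega\times\R^2$. For $\frac12<r<2$ we have $\partial_r\Phi=-\lambda e'$ and $\partial_\theta\Phi=r\lambda e+(1-r)\lambda'e'$. Therefore
\[
D_p\Phi=\partial_r\Phi\otimes e+\frac1r\,\partial_\theta\Phi\otimes e'
=\lambda\left(e\otimes e'-e'\otimes e\right)+\frac{1-r}{r}\,\lambda'\,e'\otimes e' .
\]
Let $V(z)=\Phi(z,-\na u(z))$. By the chain rule $V\in W^{1,2}(\Omega;\R^2)$ and $\dv V=\dv_z\Phi-D_p\Phi:\na^2u$. The antisymmetric part of $D_p\Phi$ drops out, because $\na^2u$ is symmetric. So where $\frac12<r<2$,
\[
\left|\dv V-\left(e\cdot\na_z\vp'-e'\cdot\na_z\vp\right)\right|\le CM\,|1-r|\left(1+|\na^2u|\right).
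\]
Everywhere else $|1-r|\ge\frac12$, and the same inequality follows from the bound on $D\Phi$. By (\ref{e-trace}), $V\cdot\nu=\vp'$ on $\partial\Omega$. The divergence theorem and (\ref{e-small}) now give (\ref{e-flux}).
\end{proof}

Let $h(\theta)=\sup_{z\in\Omega}z\cdot e(\theta)$ be the support function of $\Omega$. We use two standard facts about bounded convex domains \cite[Sections 1.7, 2.5, 4.2]{S}.
\begin{enumerate}
\item[(a)] If $h$ is smooth and $h+h''>0$, then $\partial\Omega$ is parametrised by $P=he+h'e'$. The outward normal at $P(\theta)$ is $e(\theta)$, and $dH^1=(h+h'')\,d\theta$.
\item[(b)] Mollifying $h$ and replacing the result $\tilde h$ by $(1-\frac1n)\tilde h+\frac1n$ gives support functions as in (a) that converge uniformly to $h$. Along this approximation $\int_{\partial\Omega}F(z,\nu)\,dH^1$ converges for every continuous $F$.
\end{enumerate}
(The last assertion holds because the boundaries are locally graphs of uniformly convergent convex functions, whose slopes converge boundedly a.e.)

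The Steiner point $\frac1\pi\int_0^{2\pi}he\,d\theta$ lies in $\overline\Omega$. Indeed, in case (a) an integration by parts shows that it is the mean value of $P$, and (b) gives the general case. \emph{We translate $\Omega$ so that its Steiner point is the origin.} Then $0\le h\le2$. If $R$ is the mean value of $h$, the function
\[
g=h-R
\]
is orthogonal to $1$, $\cos$ and $\sin$ in $L^2(0,2\pi)$. The next lemma concerns only $\Omega$, with $\theta$ on $\partial\Omega$ the angle of the outward normal.

\begin{lemma}
\label{L2}
For every smooth $2\pi$-periodic function $f$,
\begin{equation}
\label{e-cauchy}
\int_{\partial\Omega}f(\theta)\,dH^1=\int_0^{2\pi}h\left(f+f''\right)d\theta .
\end{equation}
Moreover
\begin{equation}
\label{e-interp}
\int_{\partial\Omega}(z\cdot e')^2\,dH^1+\|g\|_{L^\infty}^{\frac32}\le C\|g\|_{L^1}.
\end{equation}
\end{lemma}

\begin{proof}
We use only that $0\le h\le2$ and that $g=h-R$ has mean zero. By (b) we may therefore assume we are in case (a). Then (\ref{e-cauchy}) follows by integrating $\int f\,(h+h'')\,d\theta$ by parts twice.

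Since $g''>-h\ge-2$, Taylor's formula gives $g(\theta+t)\ge g(\theta)+tg'(\theta)-t^2$ for all $t$. Take $t=\frac14g'(\theta)$ and put $T(\theta)=\theta+\frac14g'(\theta)$. We obtain
\[
\tfrac3{16}(g')^2\le g\circ T-g .
\]
As $T'\ge\frac12$ and $T(\theta+2\pi)=T(\theta)+2\pi$, integrating over a period gives
\[
\frac3{16}\int_0^{2\pi}(g')^2\,d\theta\le2\int_0^{2\pi}|g\circ T|\,T'\,d\theta=2\|g\|_{L^1}.
\]
This controls both terms in (\ref{e-interp}). First, $P\cdot e'=h'=g'$ and $(h')^2h''$ is a derivative, so
\[
\int_{\partial\Omega}(z\cdot e')^2\,dH^1=\int_0^{2\pi}(h')^2(h+h'')\,d\theta=\int_0^{2\pi}h\,(g')^2\,d\theta\le C\|g\|_{L^1}.
\]
Second, $g$ vanishes somewhere, so
\[
\|g\|_{L^\infty}^{\frac32}\le\frac32\int_0^{2\pi}|g|^{\frac12}|g'|\,d\theta\le\frac32\|g\|_{L^1}^{\frac12}\|g'\|_{L^2}\le C\|g\|_{L^1}.\qedhere
\]
\end{proof}

\begin{lemma}
\label{L3}
We have $\|g\|_{L^1}\le C\beta$. Consequently
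\begin{equation}
\label{e-bdry}
\int_{\partial\Omega}(z\cdot e')^2\,dH^1\le C\beta
\end{equation}
and
\begin{equation}
\label{e-ball}
\left|\Omega\triangle B_1(0)\right|\le C\beta^{\frac23}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi$ be smooth and $2\pi$-periodic with $|\psi|\le1$. Let $\psi_0$ be $\psi$ minus its orthogonal projection onto the span of $1,\cos,\sin$, so that $|\psi_0|\le4$. The function
\[
\vp(\theta)=\int_0^\theta\left(1-\cos(\theta-t)\right)\psi_0(t)\,dt
\]
is $2\pi$-periodic, because $\psi_0$ is orthogonal to that span. It satisfies $\vp'+\vp'''=\psi_0$ and $\|\vp\|_{C^3}\le C$, and it does not depend on $z$. By orthogonality, (\ref{e-cauchy}) with $f=\vp'$, and Lemma \ref{L1},
\[
\int_0^{2\pi}g\psi\,d\theta=\int_0^{2\pi}g\psi_0\,d\theta=\int_0^{2\pi}h\psi_0\,d\theta=\int_{\partial\Omega}\vp'\,dH^1\le C\beta .
\]
Taking the supremum over $\psi$ gives $\|g\|_{L^1}\le C\beta$.

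Now (\ref{e-interp}) gives (\ref{e-bdry}) and $\delta:=\|g\|_{L^\infty}\le C\beta^{2/3}$. Since
\[
2=\diam\Omega=\max_\theta\left(h(\theta)+h(\theta+\pi)\right),
\]
we have $|R-1|\le\delta$, and so $|h-1|\le2\delta$. Thus $\{|z|<1-2\delta\}\subset\Omega\subset\{|z|\le1+2\delta\}$. As $\delta\le2$, (\ref{e-ball}) follows.
\end{proof}

\begin{lemma}
\label{L4}
With $e=e(\theta(z))$,
\begin{equation}
\label{e-weight}
\int_\Omega|z|\left|e-\frac z{|z|}\right|^2dz\le C\beta .
\end{equation}
\end{lemma}

\begin{proof}
Put $a=z\cdot e(\theta)$ and $b=z\cdot e'(\theta)$, so that $a'=b$, $b'=-a$ and $a^2+b^2=|z|^2$. For $\vp=ab$ we have
\[
\vp'=b^2-a^2,\qquad e\cdot\na_z\vp'=-2a,\qquad e'\cdot\na_z\vp=a .
\]
Since $|z|\le2$ on $\Omega$, Lemma \ref{L1} gives
\[
-3\int_\Omega a\,dz\le\int_{\partial\Omega}\left(a^2-b^2\right)(-1)\,dH^1+C\beta .
\]
On the other hand, $\dv(|z|z)=3|z|$ and $z\cdot\nu\le|z|$, so
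\[
3\int_\Omega|z|\,dz=\int_{\partial\Omega}|z|\,z\cdot\nu\,dH^1\le\int_{\partial\Omega}\left(a^2+b^2\right)dH^1 .
\]
Adding these inequalities and using (\ref{e-bdry}),
\[
3\int_\Omega\left(|z|-a\right)dz\le2\int_{\partial\Omega}b^2\,dH^1+C\beta\le C\beta .
\]
This is (\ref{e-weight}), because $|z|\,|e-\frac z{|z|}|^2=2(|z|-a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Splitting $\Omega$ at $|z|=\beta^{1/3}$ and using (\ref{e-weight}) on the outer part,
\[
\int_\Omega\left|e-\frac z{|z|}\right|^2dz\le4\pi\beta^{\frac23}+C\beta^{-\frac13}\beta\le C\beta^{\frac23}.
\]
By (\ref{e-trace}), $|1-r|^3\in W^{1,1}_0(\Omega)$. Also $|1-r|^2\le|1-r^2|$, and $\Omega$ lies in a strip of width $2$. So Poincar\'e's inequality and (\ref{e-hyp}) give
\[
\int_\Omega|1-r|^3\,dz\le C\int_\Omega|1-r|^2\,|\na^2u|\,dz\le C\beta,
\]
and by H\"older's inequality $\int_\Omega|1-r|^2\,dz\le C\beta^{2/3}$. Since $|\na u+e|=|1-r|$, we conclude that
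\begin{equation}
\label{e-vortex}
\int_\Omega\left|\na u+\frac z{|z|}\right|^2dz\le C\beta^{\frac23}.
\end{equation}

It remains to replace the origin by the centre of mass $x$ in (\ref{e-ball}) and (\ref{e-vortex}). We have $\int_\Omega(z-x)\,dz=0$ and $\int_{B_1(0)}(z-x)\,dz=-\pi x$, while $|z-x|\le3$ on both sets. Hence $\pi|x|\le3\,|\Omega\triangle B_1(0)|\le C\beta^{2/3}$. Finally,
\[
\left|B_1(0)\triangle B_1(x)\right|\le4|x|,
\qquad
\left|\frac z{|z|}-\frac{z-x}{|z-x|}\right|^2\le\min\left\{2,\frac{2|x|}{|z|}\right\}^2\le\frac{4|x|}{|z|},
\]
and $\int_\Omega|z|^{-1}dz\le4\pi$. So the change of centre costs at most $C\beta^{2/3}$ in each estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $I=I_\ep(u)$. By the boundary condition and $|\Omega|\le4$,
\[
4\le H^1(\partial\Omega)=-\int_\Omega\Delta u\,dz\le\sqrt8\,\|\na^2u\|_{L^2(\Omega)},
\]
so $I\ge\ep$. Hence $\int_\Omega|1-|\na u|^2|^2\,dz\le2\ep I\le2I^2$. By Young's inequality, $\int_\Omega|1-|\na u|^2|\,|\na^2u|\,dz\le I$. Thus Theorem \ref{T2} applies with $\beta=\sqrt2\,I$.
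\end{proof}

\section{Proof of Proposition \ref{P1}}
\label{sec4}

\subsection{Proof of (i)}

For each small $\alpha>0$ we construct an example with energy at most $C\alpha^3$ whose domain differs from every unit ball by area at least $\alpha^2/C$.

\emph{Step 1. The domain.} Let $q=(\frac1{2\cos\alpha},0)$, $J=[0,q]$ and $S=\{z:|z_2|<z_1\tan\alpha\}$. Define
\[
v(z)=\begin{cases}
|z|&\text{if }z\notin S,\\
z_1\cos\alpha+|z_2|\sin\alpha&\text{if }z\in S\setminus(q+S),\\
\frac12+|z-q|&\text{if }z\in q+S.
\end{cases}
\]
The function $v$ is Lipschitz. Off $J$ its gradient is continuous, $|\na v|=1$, and $|\na^2v|\le1/d$ a.e., where $d(z)=\dist(z,\{0,q\})$.

The set $D=\{v<1\}$ is the convex hull of $B_1(0)\cup B_{1/2}(q)$, and $\na v$ is the outward normal on $\partial D$. The part of $D$ outside $\overline{B_1(0)}$ lies in $S\cap B_{|q|+1/2}(0)$. Hence
\begin{equation}
\label{e-D}
\diam D\ge\tfrac32+|q|\ge2+\tfrac14\alpha^2,\qquad|D|\le\pi+C\alpha^3 .
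\end{equation}

\emph{Step 2. The function.} Let $v_\ell$ be the convolution of $v$ with a standard radial mollifier supported in $B_\ell(0)$. Fix $\xi\in C_c^\infty(D)$ equal to $1$ within distance $\frac14$ of $J$, and put
\[
u=1-v-\xi\,(v_\ell-v)\in\Lambda(D),\qquad\ep=\alpha\ell .
\]
We let $\ell\to0$ with $\alpha$ fixed, and write $C_\alpha$ for constants that depend on $\alpha$. We split $D$ into three regions.

Where $d\le10\ell/\alpha$, we have $|\na u|\le1$ and $|\na^2u|\le C/\ell$. This region contributes at most $C_\alpha\ell$ to the energy.

The remaining points within distance $\ell$ of $J$ form a set of area at most $C\ell$, and they satisfy $B_\ell(z)\subset S$. On $S$ the unit vector $\na v$ makes an angle at most $\alpha$ with $(1,0)$. So at these points $\cos\alpha\le|\na u|\le1$ and $|\na^2u|\le C\alpha/\ell$. They contribute at most
\[
C\ell\left(\frac{\alpha^4}\ep+\frac{\ep\alpha^2}{\ell^2}\right)\le C\alpha^3 .
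\]

At all other points $B_\ell(z)$ misses $J$. Hence $|\na^2v_\ell|\le C/d$, $|\na v_\ell-\na v|\le C\ell/d$, and, since the mollifier is radial, $|v_\ell-v|\le C\ell^2/d$. It follows that $|\na^2u|\le C_\alpha/d$ and $|1-|\na u|^2|\le C_\alpha\ell/d$. This region contributes at most $C_\alpha\ell\log(1/\ell)$.

Thus $I_\ep(u)\le C\alpha^3$ once $\ell$ is small enough.

\emph{Step 3. Rescaling.} Let $t=2/\diam D<1$ and $\Omega=tD$. The function $\tilde u(z)=tu(z/t)$ belongs to $\Lambda(\Omega)$, and $I_{t\ep}(\tilde u)=tI_\ep(u)\le C\alpha^3$. By (\ref{e-D}), for small $\alpha$ and every $x$,
\[
\left|\Omega\triangle B_1(x)\right|\ge\pi-t^2|D|\ge\alpha^2/C .
\]
Letting $\alpha\to0$ proves (i). \qed

\subsection{Proof of (ii)}

Let $\Omega=B_1(0)$, fix a nonzero $w\in C_c^\infty(\Omega)$, and take $u=\frac12(1-|z|^2)+Nw$ and $\ep=N$. As $N\to\infty$, the energy $I_\ep(u)$ is comparable to $N^3$. The integral in Theorem \ref{T1} is comparable to $N^2$, uniformly in $x$. \qed

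\end{document}
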